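\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage{enumitem}
\usepackage[sc]{mathpazo}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{titlesec}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\titleformat{\subsection}[runin]{\bfseries}{\thesubsection.}{3pt}{}
\renewcommand\thesubsection{\thesection.\Alph{subsection}}

\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Sh}{Sh}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Cd}{\mathcal{C}^\dagger(S)}

\title{Connectedness of the Gromov boundary of fine curve graphs via isotopies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Long and Tan proved that the Gromov boundary of the fine curve graph of a closed orientable surface of genus at least three is path connected and linearly connected. We give a short proof, which also covers genus two and every base point. We first observe that the group of diffeomorphisms isotopic to the identity has two distinct dense orbits on the boundary. Both orbits are path connected, and a rescaling argument then gives linear connectedness.
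\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Throughout, $S$ is a closed, connected, orientable surface of genus $g(S)\geq 2$. Its \textit{fine curve graph} $\Cd$ has a vertex for each smooth essential simple closed curve and an edge for each disjoint pair of such curves. Bowden, Hensel and Webb \cite{BHW} defined this graph and proved that it is Gromov hyperbolic. Curves are not taken up to isotopy, so the group $\Diff_0(S)$ of diffeomorphisms isotopic to the identity acts non-trivially on $\Cd$, although it acts trivially on the classical curve graph $\mathcal{C}(S)$.

The connectedness of the Gromov boundary of the classical curve graph was established in \cite{LS,LMS,Gab}. Wright \cite{Wri} later showed that this boundary is \textit{linearly connected}: for some constant $L$, any two points lie in a compact connected set whose diameter is at most $L$ times their distance.

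The boundary of the fine curve graph carries a \textit{visual metric} $\rho_{o,b}$ for each vertex $o$ and each $b>1$ close enough to $1$. Our purpose is to give a short proof of the following result.

\begin{theorem}\label{thm_main}
For every closed, connected, orientable surface $S$ of genus at least $2$, the boundary $\partial\Cd$ is path connected, and it is linearly connected in every visual metric $\rho_{o,b}$.
\end{theorem}

For genus at least $3$ and non-separating $o$, this is the main theorem of Long and Tan \cite[Theorem 1.1]{LT}. They adapt Wright's method of pushing paths in the graph away from $o$. To do so, they prove bounded geodesic image theorems for fine and surviving curve graphs, control the transversality of the curves involved, and invoke Wright's theorem on spheres in curve graphs.

None of these steps is needed here (and we do not recover the results of \cite{LT} on projections and spheres). Instead, we use the fact that an isotopy of $S$ drags each boundary point along a path. Such paths are plentiful:

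\begin{theorem}\label{thm_orbits}
The orbits of $\Diff_0(S)$ on $\partial\Cd$ are path connected, and at least two of them are dense.
\end{theorem}

Having two orbits allows us to choose two \textit{disjoint} paths that both pass close to a prescribed finite subset of the boundary. When this pair is translated by a diffeomorphism $g$, at most one of the two paths can come near the direction of $o$, as seen from $go$. The other one therefore lies in a shadow of $go$. Letting $go$ run along a geodesic produces a chain of small paths that almost touch, and the gaps are filled by iteration.

In Section \ref{sec_hyp} we turn this into a criterion for groups acting on hyperbolic graphs (Proposition \ref{prop_criterion}). It is modelled on two arguments for hyperbolic groups: Bestvina and Mess \cite{BM} deduce local connectedness of the boundary from the absence of cut points, and Bonk and Kleiner \cite{BK} obtain linear connectedness by rescaling and refining chains.

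The criterion is verified in Sections \ref{sec_fine} and \ref{sec_conn}. The continuity of the action on the boundary, which we reprove, was observed in \cite[\S 6]{LT}, together with minimality for the full homeomorphism group; neither is used there to prove connectedness. We tell two orbits apart by projecting to $\mathcal{C}(S)$, as is done for axes in \cite[\S 5]{BHW}. A related use of isotopies, to move a puncture, appears in \cite{LS,LMS}.

\section{Gromov hyperbolic graphs and their boundary}\label{sec_hyp}

\subsection{Definitions.} We recall some standard facts, none of which requires properness; see \cite[Chapters 3 and 6]{DSU}. Let $(X,d)$ be a connected graph. The \textit{Gromov product} is
$$\langle u,v\rangle_x\coloneqq\tfrac12\big(d(u,x)+d(v,x)-d(u,v)\big).$$
We assume that $X$ is \textit{$\delta$-hyperbolic}, {\it i.e.} that for all $u,v,w,x\in X$,
\begin{equation}\label{eq_hyp}
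\langle u,w\rangle_x\geq\min\{\langle u,v\rangle_x,\langle v,w\rangle_x\}-\delta .
\end{equation}

The product extends to $u,v\in X\cup\partial X$ as the infimum of $\liminf\langle u_i,v_j\rangle_x$ over all sequences representing $u$ and $v$, where points of $X$ are represented by constant sequences. Inequality \eqref{eq_hyp} remains valid, and $\limsup\langle u_i,v_j\rangle_x\leq\langle u,v\rangle_x+2\delta$ for all representatives. The product is $1$-Lipschitz in the base point and in any argument that lies in $X$.

Fix a vertex $o$. For $u,v\in X\cup\partial X$ and $x\in X$ we have
\begin{equation}\label{eq_base}
\langle u,v\rangle_o\geq d(o,x)+\langle u,v\rangle_x-\langle o,u\rangle_x-\langle o,v\rangle_x-4\delta .
\end{equation}
Indeed, for $u,v\in X$, expanding the products gives equality without the term $4\delta$, and the general case follows by taking limits.

For each $b>1$ close enough to $1$ in terms of $\delta$, the visual metric $\rho=\rho_{o,b}$ is a complete metric inducing the topology of $\partial X$, and it satisfies \cite[\S 3.6]{DSU}
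\begin{equation}\label{eq_visual}
\tfrac14\, b^{-\langle\xi,\eta\rangle_o}\leq\rho(\xi,\eta)\leq b^{-\langle\xi,\eta\rangle_o}.
\end{equation}
A sequence $x_n\in X$ converges to $\xi\in\partial X$ if and only if $\langle x_n,\xi\rangle_o\to\infty$. Two quasi-geodesic rays with the same limit are at finite Hausdorff distance, by the Morse lemma \cite[Theorem III.H.1.7]{BH} applied to their initial segments.

Isometries of $X$ act on $\partial X$ by homeomorphisms. An isometry $h$ is \textit{hyperbolic} if $(h^no)_{n\in\mathbb{Z}}$ is a quasi-geodesic. This quasi-geodesic then has two distinct endpoints $h^\pm$, and $h^n\zeta\to h^+$ as $n\to+\infty$ for every boundary point $\zeta\neq h^-$ \cite[\S 6.1]{DSU}.

\subsection{Shadows.} For $x\in X$ and $M\geq0$, define the \textit{shadow}
$$\Sh_M(x)\coloneqq\{\zeta\in\partial X\colon\langle o,\zeta\rangle_x\leq M\}.$$

\begin{lemma}\label{lem_shadow}
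Let $\zeta\in\Sh_M(x)$ and $\xi\in\partial X$.
\begin{enumerate}[label=(\roman*)]
\item We have $\langle\xi,\zeta\rangle_o\geq\langle\xi,x\rangle_o-M-5\delta$.
\item If $\langle\xi,\zeta\rangle_x>R\geq M+\delta$, then $\langle\xi,\zeta\rangle_o\geq d(o,x)+R-2M-5\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq_base}, $\langle x,\zeta\rangle_o\geq d(o,x)-M-4\delta$. Since $d(o,x)\geq\langle\xi,x\rangle_o$, part (i) follows from \eqref{eq_hyp}. In part (ii), the inequality
$$M\geq\langle o,\zeta\rangle_x\geq\min\{\langle o,\xi\rangle_x,\langle\xi,\zeta\rangle_x\}-\delta$$
forces $\langle o,\xi\rangle_x\leq M+\delta$, and \eqref{eq_base} gives the claim.
\end{proof}

The next observation is the reason for working with two orbits.

\begin{lemma}\label{lem_two}
Let $K_1,K_2\subset\partial X$ be disjoint compact sets. There is $M\geq0$ such that for every isometry $g$ of $X$, at least one of $gK_1$ and $gK_2$ is contained in $\Sh_M(go)$.
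\end{lemma}
\begin{proof}
The two sets are at positive distance, so by \eqref{eq_visual} there is $M$ with $\langle\zeta_1,\zeta_2\rangle_o\leq M-\delta$ for all $\zeta_1\in K_1$ and $\zeta_2\in K_2$. If two such points both satisfied $\langle o,g\zeta_j\rangle_{go}>M$, then \eqref{eq_hyp} would give $\langle\zeta_1,\zeta_2\rangle_o=\langle g\zeta_1,g\zeta_2\rangle_{go}>M-\delta$, a contradiction.
\end{proof}

\subsection{A criterion for boundary connectedness.} Paths will be obtained from finite chains by a standard refinement; compare \cite{BK} and \cite[Proposition 2.2]{Wri}.

\begin{lemma}\label{lem_chain}
Let $(Z,\rho)$ be a complete metric space and let $L\geq1$. Suppose that any $\xi,\eta\in Z$ are joined by a chain $\xi=\zeta_0,\dots,\zeta_n=\eta$ such that, for all $i$,
$$\rho(\zeta_i,\zeta_{i+1})\leq\tfrac12\rho(\xi,\eta)\qquad\text{and}\qquad\rho(\xi,\zeta_i)\leq L\rho(\xi,\eta).$$
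Then any $\xi,\eta\in Z$ are joined by a path of diameter at most $4L\rho(\xi,\eta)$.
\end{lemma}
\begin{proof}
Put $D_k=2^{-k}\rho(\xi,\eta)$. We construct step functions $c_k\colon[0,1]\to Z$ with $c_k(0)=\xi$ and $c_k(1)=\eta$. Each comes with a finite partition of $[0,1]$ such that, for consecutive partition points $t<t'$, the function $c_k$ is constant on $[t,t')$ and $\rho(c_k(t),c_k(t'))\leq D_k$. Start with $c_0=\xi$ on $[0,1)$. To obtain $c_{k+1}$, take a chain $\zeta_0,\dots,\zeta_n$ from $c_k(t)$ to $c_k(t')$ with $n\geq1$, cut $[t,t')$ into $n$ half-open intervals, and give them the values $\zeta_0,\dots,\zeta_{n-1}$.

The uniform distance from $c_k$ to $c_{k+1}$ is at most $LD_k$. Hence the $c_k$ converge to a function $c$ lying within $2LD_k$ of $c_k$. If $|u-v|$ is less than the length of every interval of the $k$-th partition, then $\rho(c(u),c(v))\leq(4L+1)D_k$. Thus $c$ is a continuous path from $\xi$ to $\eta$, and it stays within $2LD_0$ of $\xi$.
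\end{proof}

\begin{proposition}\label{prop_criterion}
Let a topological group $G$ act by isometries on $X$, with every vertex within distance $1$ of the orbit $Go$. Assume the following.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} There is a finite set $F\subset G$ with this property: for every open set $W\supset F$ and all $x,y\in Go$, there are $g_0,\dots,g_n\in G$ such that
$$g_0o=x,\qquad g_no=y,\qquad g_i^{-1}g_{i+1}\in W\quad(0\leq i<n),$$
and all the vertices $g_io$ lie on a geodesic from $x$ to $y$.
\item\label{A2} For every $\xi\in\partial X$, the map $g\mapsto g\xi$ is continuous.
\item\label{A3} The boundary $\partial X$ contains two disjoint, non-empty, dense, path connected subsets.
\end{enumerate}
Then $(\partial X,\rho)$ is path connected and linearly connected.
\end{proposition}
\begin{proof}
We verify the hypothesis of Lemma \ref{lem_chain}. We may assume that $\Id\in F$.

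\medskip\noindent\textit{Step 1: two model paths.}
Fix distinct points $\lambda_1,\lambda_2\in\partial X$, and let $m$ be the constant of Lemma \ref{lem_two} for the sets $\{\lambda_1\}$ and $\{\lambda_2\}$. Put
$$T\coloneqq\log_b8,\qquad R\coloneqq T+2m+8\delta .$$
Let $B_k$ be the open ball of radius $b^{-R}/4$ about $\lambda_k$, so that $\langle\zeta,\lambda_k\rangle_o>R$ for all $\zeta\in B_k$. By \ref{A3}, there are two paths with disjoint images $K_1,K_2\subset\partial X$, each meeting all of the finitely many open sets $s^{-1}B_k$ with $s\in F$ and $k\in\{1,2\}$. The set
$$W\coloneqq\big\{s\in G\colon sK_j\cap B_k\neq\emptyset\text{ for all }j,k\in\{1,2\}\big\}$$
then contains $F$, and it is open by \ref{A2}. Let $M\geq m$ be a constant as in Lemma \ref{lem_two} for $K_1$ and $K_2$. All these choices are made once and for all.

\medskip\noindent\textit{Step 2: translating the paths along a geodesic.}
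Let $\xi,\eta\in\partial X$ be distinct and put $r=\langle\xi,\eta\rangle_o$. Choose $x,y\in Go$ with
\begin{equation}\label{eq_ends}
\langle\xi,x\rangle_o\geq r+T+M+5\delta,\qquad\langle\eta,y\rangle_o\geq r+T+M+5\delta .
\end{equation}
Take $g_0,\dots,g_n$ as in \ref{A1} and write $x_i=g_io$. Two applications of \eqref{eq_hyp} give $\langle x,y\rangle_o\geq r-2\delta$. As $x_i$ lies on a geodesic from $x$ to $y$, the triangle inequality gives $\langle x,x_i\rangle_o\geq\langle x,y\rangle_o$. Using \eqref{eq_hyp} once more, we obtain
\begin{equation}\label{eq_far}
d(o,x_i)\geq\langle\xi,x_i\rangle_o\geq r-3\delta .
\end{equation}
By the choice of $M$ and $m$, we can select for each $i$ a path $P_i\in\{g_iK_1,g_iK_2\}$ and a point $\mu_i\in\{g_i\lambda_1,g_i\lambda_2\}$ such that
$$P_i\subset\Sh_M(x_i),\qquad\mu_i\in\Sh_m(x_i).$$
By Lemma \ref{lem_shadow}(i) and \eqref{eq_far}, every $\zeta\in P_i\cup\{\mu_i\}$ has $\langle\xi,\zeta\rangle_o\geq r-M-8\delta$. Hence, by \eqref{eq_visual},
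\begin{equation}\label{eq_size}
\rho(\xi,\zeta)\leq L\rho(\xi,\eta),\qquad\text{where }L\coloneqq4b^{M+8\delta}.
\end{equation}

\medskip\noindent\textit{Step 3: the gaps are small.}
Call two boundary points \textit{close} if their Gromov product at $o$ is at least $r+T$. By \eqref{eq_visual}, close points are at distance at most $b^{-r}/8\leq\rho(\xi,\eta)/2$. Lemma \ref{lem_shadow}(i) and \eqref{eq_ends} show that $\xi$ is close to every point of $P_0$, and $\eta$ to every point of $P_n$.

Let $0\leq i<n$ and write $\mu_i=g_i\lambda_k$. Both $g_i^{-1}P_i$ and $g_i^{-1}P_{i+1}$ have the form $sK_j$ with $s\in W$, so both meet $B_k$. Hence each of $P_i$ and $P_{i+1}$ contains a point $\zeta$ with $\langle\zeta,\mu_i\rangle_{x_i}>R$. Since $\mu_i\in\Sh_m(x_i)$, Lemma \ref{lem_shadow}(ii) and \eqref{eq_far} give
$$\langle\zeta,\mu_i\rangle_o\geq(r-3\delta)+R-2m-5\delta=r+T .$$
So $\mu_i$ is close to a point of $P_i$ and to a point of $P_{i+1}$.

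We can therefore travel through
$$\xi,\ P_0,\ \mu_0,\ P_1,\ \mu_1,\ \dots,\ \mu_{n-1},\ P_n,\ \eta$$
in finitely many steps of size at most $\rho(\xi,\eta)/2$, taking small steps along each path $P_i$. The resulting chain satisfies \eqref{eq_size}, and $L$ does not depend on $\xi$ or $\eta$. Lemma \ref{lem_chain} completes the proof.
\end{proof}

\section{Fine curve graph and non-separating curves}\label{sec_fine}

\subsection{Fine curve graph.} From now on $X=\Cd$, with distance $d^\dagger$. Let $G=\Diff(S)$ with the compact-open ($C^0$) topology, and let $G_0=\Diff_0(S)$, a path connected normal subgroup. Taking isotopy classes defines an equivariant $1$-Lipschitz map $[\cdot]\colon\Cd\to\mathcal{C}(S)$, and $[gx]=[x]$ for all $g\in G_0$. We shall use two results about these graphs.

\begin{theorem}[{\cite[Proposition 4.6]{MM}}]\label{thm_MM}
If $\varphi\in G$ represents a pseudo-Anosov mapping class, then there is $c>0$ such that $d_{\mathcal{C}(S)}(a,\varphi^na)\geq c|n|$ for all vertices $a$ of $\mathcal{C}(S)$ and all $n\in\mathbb{Z}$.
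\end{theorem}

\begin{theorem}[{\cite[Theorem 3.8 and Lemma 4.2]{BHW}}]\label{thm_BHW}
The graph $\Cd$ is connected and Gromov hyperbolic, and some element of $G_0$ acts on it as a hyperbolic isometry.
\end{theorem}

Such an element is obtained by pushing a point $p$ around a filling loop. The result is pseudo-Anosov on $S-p$ by \cite{Kra}. Since paths in $\Cd$ can be perturbed to avoid $p$, the Masur--Minsky estimate on $S-p$ shows that it is hyperbolic on $\Cd$.

\subsection{Non-separating curves.} Fix a non-separating curve $o$. By the classification of surfaces, $Go$ is the set of all non-separating curves. Each side of an essential separating curve has positive genus, so it contains a non-separating curve. In particular, every vertex is within distance $1$ of $Go$.

The following fact is standard; compare the proof of \cite[Theorem 3.3]{BHW}.

\begin{lemma}\label{lem_nonsep}
Any two non-separating curves are joined by a geodesic of $\Cd$ whose vertices are all non-separating.
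\end{lemma}
\begin{proof}
Suppose that an interior vertex $v_i$ of a geodesic is separating. Its neighbours $v_{i-1}$ and $v_{i+1}$ are at distance $2$, so they intersect and therefore lie on the same side of $v_i$. Replace $v_i$ by a non-separating curve on the other side, and repeat.
\end{proof}

\begin{lemma}\label{lem_A1}
The action of $G$ on $\Cd$ satisfies \ref{A1}.
\end{lemma}
\begin{proof}
Let $\Sigma$ be the compact surface obtained by cutting $S$ along $o$, and let $H<G$ consist of the diffeomorphisms that are the identity near $o$. Modulo isotopies within $H$, this group is the mapping class group $\Mod(\Sigma)$, which is finitely generated \cite[Chapter 4]{FM}. Moreover, by the change of coordinates principle \cite[\S 1.3]{FM}, the non-separating curves of $S$ disjoint from $o$ form finitely many $H$-orbits. Indeed, such a curve either does not separate $\Sigma$, or separates its two boundary circles, in which case its orbit is determined by the genus on each side.

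Choose $\tau_1,\dots,\tau_q\in G$ such that the curves $\tau_jo$ represent these orbits. Let $F$ consist of $\Id$, the $\tau_j$, and a finite symmetric subset of $H$ whose classes generate $\Mod(\Sigma)$. Let $W\supset F$ be open.

Every $h\in H$ is a product of elements of $W\cap H$. To see this, write $h$ as a product of elements of $F\cap H$ and of the endpoint $f_1$ of an isotopy $(f_t)$ in $H$ with $f_0=\Id$. Then $f_1$ is the product of the elements $f_{(i-1)/N}^{-1}f_{i/N}$ for $i=1,\dots,N$, and these lie in $W$ when $N$ is large.

Now join $x,y\in Go$ by a geodesic $x=v_0,\dots,v_\ell=y$ as in Lemma \ref{lem_nonsep}, and start from any $g_0$ with $g_0o=x$. Suppose that we have reached an element $g$ with $go=v_i$, where $i<\ell$. The curve $g^{-1}v_{i+1}$ is non-separating and disjoint from $o$, so it equals $s_1\cdots s_k\tau_jo$ for some $j$ and some $s_1,\dots,s_k\in W\cap H$. Continue the sequence with
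$$gs_1,\quad gs_1s_2,\quad\dots,\quad gs_1\cdots s_k,\quad gs_1\cdots s_k\tau_j .$$
Each step is right multiplication by an element of $W$. The last element sends $o$ to $v_{i+1}$, and the others send $o$ to $v_i$. Induction on $i$ gives the required sequence.
\end{proof}

\section{Group action and connectivity}\label{sec_conn}

\subsection{Orbits on the boundary.} We next check \ref{A2}, by the argument of \cite[\S 6]{LT}.

\begin{lemma}\label{lem_A2}
For every $\xi\in\partial\Cd$, the map $g\mapsto g\xi$ is continuous on $G$.
\end{lemma}
\begin{proof}
Since $\xi$ is arbitrary, it suffices to prove continuity at $\Id$. Let $x$ be a curve and $x'$ a disjoint parallel copy. For $g$ near $\Id$, the curve $gx$ is still disjoint from $x'$, so $d^\dagger(x,gx)\leq2$. Likewise $d^\dagger(o,go)\leq2$. Thus
$$\langle x,g\xi\rangle_o\geq\langle gx,g\xi\rangle_{go}-4=\langle x,\xi\rangle_o-4,$$
and \eqref{eq_hyp} gives $\langle\xi,g\xi\rangle_o\geq\langle x,\xi\rangle_o-4-\delta$. The right-hand side can be made arbitrarily large by the choice of $x$.
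\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_orbits}]
The orbits of $G_0$ are path connected by Lemma \ref{lem_A2}. Consider the set
$$E\coloneqq\{h^+\colon h\in G_0\text{ is hyperbolic}\}.$$
It also contains the points $h^-=(h^{-1})^+$, and it is $G$-invariant because $G_0$ is normal.

We first show that $E$ is dense. Take a hyperbolic element $f\in G_0$ from Theorem \ref{thm_BHW}. Given $\xi\in\partial\Cd$, choose $g_n\in G$ with $g_no\to\xi$. By Lemma \ref{lem_two}, one of the two points $g_nf^\pm\in E$ lies in $\Sh_M(g_no)$, with $M$ independent of $n$. These points converge to $\xi$ by Lemma \ref{lem_shadow}(i).

It follows that every boundary point $\zeta\notin E$ has a dense $G_0$-orbit, since $h^n\zeta\to h^+$ for every hyperbolic $h\in G_0$. It remains to find two points outside $E$ that lie in different orbits.

Let $\varphi\in G$ represent a pseudo-Anosov class. By Theorem \ref{thm_MM}, $([\varphi^no])_{n\in\mathbb{Z}}$ is a quasi-geodesic line in $\mathcal{C}(S)$, so $\varphi$ is also hyperbolic on $\Cd$. Let $g,h\in G_0$ with $h$ hyperbolic, and consider the three quasi-geodesic rays
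$$(g\varphi^no)_{n\geq0},\qquad(\varphi^{-n}o)_{n\geq0},\qquad(h^no)_{n\geq0}.$$
Their images in $\mathcal{C}(S)$ are the two halves of that line and the single vertex $[o]$. These images are pairwise at infinite Hausdorff distance, and hence so are the rays. Their limits $g\varphi^+$, $\varphi^-$ and $h^+$ are therefore distinct. As $g$ and $h$ were arbitrary, $\varphi^+$ and $\varphi^-$ lie outside $E$ and in different $G_0$-orbits.
\end{proof}

\subsection{Linear connectedness.} All the hypotheses of the criterion are now available.

\begin{proof}[Proof of Theorem \ref{thm_main}]
Let $o$ be non-separating, so that every vertex is within distance $1$ of $Go$. Conditions \ref{A1}, \ref{A2} and \ref{A3} hold by Lemma \ref{lem_A1}, Lemma \ref{lem_A2} and Theorem \ref{thm_orbits} respectively. By Proposition \ref{prop_criterion}, $\partial\Cd$ is path connected, and it is linearly connected in the metric $\rho_{o,b}$.

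For any other vertex $o'$, the Gromov products based at $o$ and $o'$ differ by at most $d^\dagger(o,o')$. By \eqref{eq_visual}, the metrics $\rho_{o,b}$ and $\rho_{o',b}$ are then bi-Lipschitz equivalent, with constant $4b^{d^\dagger(o,o')}$. So the boundary is linearly connected in $\rho_{o',b}$ as well.
\end{proof}

\end{document}
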